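# Profitable Scheduling on Unrelated Speed-Scalable Processors: The Optimal Competitive Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, asymptotically in the energy exponent $\alpha$, the optimal competitive ratio for online scheduling on unrelated speed-scalable processors with migration. It is $((1+o(1))\log_2\alpha)^\alpha$. Earlier algorithms for this setting have ratios of the form $O(\alpha)^\alpha$, as does the algorithm of Kling and Pietrzyk [14] for valuable jobs on identical processors.

In our model, the workload of a job depends on the processor that runs it. Each processor has its own convex power function, which grows no faster than $s^\alpha$. Each job has an arbitrary nondecreasing cost for its completion time, which covers deadlines, job values and flow time. The goal is to minimize energy plus job costs. We give a deterministic online algorithm with ratio $(\log_2\alpha+O(\log^{2/3}\alpha))^\alpha$. We also prove a lower bound of $(\log_2\alpha-O(\log\log\alpha))^\alpha$, which holds for randomized algorithms and already for hard deadlines.

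## 1 Introduction

The processors of a data center are rarely alike. They come from different hardware generations, some are specialized accelerators, and some are close to the data a job needs. A job that is cheap on one processor may be expensive or impossible on another. With dynamic speed scaling, the scheduler also chooses how fast each processor runs, and it pays a power that grows steeply with the speed. It must decide where to run a job, when to run it, and whether the job is worth its energy, all without knowing future jobs.

How much does this ignorance cost? For power $s^\alpha$ and one processor, the best competitive ratio is $c^\alpha$ for a constant $c$. For many processors, the standard answer has been $\alpha^\alpha$. This ratio comes out of the primal-dual method. On unrelated processors it also looks unavoidable, because it matches a lower bound for online load balancing. But that lower bound concerns irrevocable assignments, whereas a scheduler can pause and move unfinished work. We show that this freedom reduces the base of the ratio from $\alpha$ to $\log_2\alpha$, and no further.

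**Related Work.**

Yao, Demers, and Shenker [19] introduced speed scaling with deadlines on one processor, together with the online algorithms *Average Rate* (AVR) and *Optimal Available* (OA). Bansal, Kimbrel, and Pruhs [7] proved that OA is $\alpha^\alpha$-competitive and gave an algorithm with ratio $2(\alpha/(\alpha-1))^\alpha e^\alpha$. Bansal et al. [6] proved a deterministic lower bound of $e^{\alpha-1}/\alpha$. For identical processors with migration, Albers, Antoniadis, and Greiner [1] obtained the ratio $\alpha^\alpha$. The random assignment of Greiner, Nonner, and Souza [12] avoids migration but loses a Bell number, which is $\alpha^{(1-o(1))\alpha}$. Albers et al. [2] extended AVR to processors with different power functions, with a ratio of the form $O(\alpha)^\alpha$.

Job values were added by Chan, Lam, and Li [9], who minimize energy plus lost value, and by Pruhs and Stein [17], who maximize profit using resource augmentation. The work closest to ours uses convex duality. Gupta, Krishnaswamy, and Pruhs [13] obtained the ratio $\alpha^\alpha$ for a general fractional assignment problem. Building on this, Kling and Pietrzyk [14] gave the $\alpha^\alpha$-competitive algorithm PD for valuable jobs on identical processors. Nguyen Kim Thang [15, 16] carried the approach to general power functions and to unrelated processors, where the ratios for energy minimization are again $O(\alpha)^\alpha$. If each job must be assigned irrevocably on arrival, then $\Omega(\alpha)^\alpha$ is necessary, by the load balancing bound of Awerbuch et al. [4]. Much smaller ratios are possible for the special objective of weighted flow time plus energy [10]. Job-specific cost functions were studied for a processor of fixed speed by Bansal and Pruhs [8].

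**Our Contribution.**

We prove that the optimal competitive ratio on unrelated processors is $((1+o(1))\log_2\alpha)^\alpha$. The upper bound allows arbitrary job costs and different power functions, and it does not depend on the number of processors. In particular, it applies to the model of [14] and improves on $\alpha^\alpha$ for large $\alpha$. The lower bound needs only hard deadlines and jobs that are restricted to subsets of the processors. Together with [7], it separates unrelated processors from a single one. Our result is asymptotic. The constants in the upper bound are large, and we claim no improvement for values such as $\alpha=3$.

The algorithm has two layers. The first is a greedy marginal-cost rule in the tradition of [4, 13, 14]. We use it only to reserve a fallback for each job and to estimate the job's price within a factor $2^{O(\alpha\log\alpha)}$. In the second layer, jobs bid for processing. Bids follow a multiplicative update [3], and processors serve the highest bids, much as in max-weight scheduling [18]. Since a bid has to cross only $O(\alpha\log\alpha)$ powers of two, a job can afford to sit out price peaks that last for roughly a $1/\alpha$ fraction of its window. A peak is therefore paid for by only about $\log\alpha$ time scales of jobs.

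We make this precise by a level-set estimate in the style of the Hardy–Littlewood maximal inequality, a tool also used in [7]. The lower bound borrows the shrinking set of candidate processors from online assignment [4, 5] and combines it with overlapping windows of all lengths.

## 2 Model & Preliminaries

Throughout, $\log$ has base two, $\alpha\ge2$, and $\varepsilon\in(0,1/10]$ is a parameter.

There are $m$ processors. Processor $i$ consumes power $P_i(s)$ at speed $s\geq 0$. The function $P_i$ is convex, satisfies $P_i(0)=0$, is positive for $s>0$, and obeys
$$P_i(cs)\le c^\alpha P_i(s)\qquad\text{for all }c\ge1. \tag{1}$$
The standard example is $P_i(s)=s^\alpha$. We write $p_i(s):=P_i(s)/s$ for the energy per unit of work and extend it continuously to $s=0$. The function $p_i$ is continuous and nondecreasing, and $p_i(cs)\le c^{\alpha-1}p_i(s)$ for $c\geq1$.

A job $j$ has a *release time* $r_j$ and *workloads* $w_{ij}\in(0,\infty]$, at least one of them finite. Running it on processor $i$ at speed $s$ for time $\tau$ completes the fraction $s\tau/w_{ij}$ of it. Pairs with $w_{ij}=\infty$ are never used and are omitted from all sums. Jobs may be preempted and migrated. At any time, a processor runs at most one job and a job runs on at most one processor. We take release times to be integers; Section 3 explains the minor role of this convention.

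Each job also has a nondecreasing, left-continuous *cost function* $f_j\colon(r_j,\infty]\to[0,\infty]$. Let $C_j$ be the completion time of $j$, with $C_j=\infty$ if $j$ is abandoned. A schedule with speed functions $s_i$ has cost
$$\sum_i\int P_i(s_i(t))\,\mathrm dt+\sum_j f_j(C_j).$$
The jobs of [14] have $f_j=0$ up to a deadline and $f_j=v_j$ afterwards. A hard deadline is the case $v_j=\infty$. We ignore jobs with $f_j\equiv0$. By subtracting a constant that every schedule pays, we may assume $f_j(t)\to0$ as $t\downarrow r_j$. For $b>0$, the *horizon* of $j$ at price $b$ is
$$H_j(b):=\max\{\,t-r_j \mid f_j(t)\le b\,\}\in(0,\infty].$$

An online algorithm learns a job at its release time. It is $R$-competitive if its (expected) cost is at most $R$ times the optimal cost on every finite instance.

### 2.1 Power Consumption in Atomic Intervals

We start with two consequences of (1).

▶ **Proposition 1.** *For all $s,u\ge0$:*

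*(a) $P_i(s+u)-P_i(s)\le\alpha u\,\big(e\,p_i(s)+\alpha^{\alpha-1}p_i(u)\big)$.*

*(b) $P_i(s+u)\le(1+\varepsilon)^\alpha P_i(s)+(2/\varepsilon)^\alpha P_i(u)$.*

**Proof.** (a) We may assume $u>0$. By (1) and Bernoulli's inequality, $P_i(s)\ge(1-\frac{\alpha u}{s+u})P_i(s+u)$. So the left side is at most $\alpha u\,p_i(s+u)$. If $u\le s/(\alpha-1)$, then $p_i(s+u)\le e\,p_i(s)$. Otherwise $s+u\le\alpha u$.

(b) Either $s+u\le(1+\varepsilon)s$ or $s+u\le(2/\varepsilon)u$. ◀

Our algorithm computes *rates* $x_{ij}$, the fraction of job $j$ to be done on processor $i$ per time unit. An *atomic interval* is an interval on which all rates are constant. The next proposition turns rates into a schedule.

▶ **Proposition 2.** *Consider an atomic interval of length $\Delta$, and let $S_i:=\sum_jw_{ij}x_{ij}$. Suppose that each job either uses only one processor or is given a* cap *$\kappa_j\ge\sum_ix_{ij}$. Then the rates can be realized in this interval with energy at most*
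$$\Delta\Big(\sum_iP_i(S_i)+\sum_{j\text{ capped}}\sum_i x_{ij}w_{ij}\,p_i(\kappa_jw_{ij})\Big).$$

**Proof.** On processor $i$, run a capped job at speed $\max(S_i,\kappa_jw_{ij})$ and any other job at speed $S_i$. Each processor then needs time at most $\Delta$. So does each job: a capped job needs at most $\Delta\sum_ix_{ij}/\kappa_j$. Whenever the total time of every processor and of every job is at most $\Delta$, a preemptive schedule of length $\Delta$ without conflicts exists [11]. For the energy, multiply each amount of work by $p_i$ of its speed and bound the maximum by a sum. ◀

### 2.2 Charging to a Reference Schedule

Fix any schedule $S^*$ of finite cost $\mathrm{OPT}=E^*+F^*$, where $E^*$ is its energy and $F^*$ the sum of its job costs. Let $s_i^*$ be its speed functions and $E_i^*$ the energy of processor $i$. Let $C_j^*$ be its completion times and $f_j^*:=f_j(C_j^*)$. For a job finished by $S^*$, put $I_j^*:=[r_j,C_j^*)$ and $H_j^*:=|I_j^*|$. Let $y_{ij}$ be the fraction of $j$ done on processor $i$, and let $e_j^*$ be the energy spent on $j$.

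▶ **Proposition 3.** *For each job $j$ finished by $S^*$ there is a set $G_j$ of processors with*
$$\sum_{i\in G_j}y_{ij}\ge1-\varepsilon\qquad\text{and}\qquad\sum_{i\in G_j}y_{ij}w_{ij}\,p_i(\varepsilon w_{ij}/H_j^*)\le e_j^*.$$

**Proof.** Let $\tau_i$ be the time $j$ spends on processor $i$, so $\sum_i\tau_i\le H_j^*$. Let $G_j$ contain all $i$ with $y_{ij}>0$ and $y_{ij}\ge\varepsilon\tau_i/H_j^*$. The other fractions sum to at most $\varepsilon$. By convexity, $j$ uses at least the energy $y_{ij}w_{ij}\,p_i(y_{ij}w_{ij}/\tau_i)$ on processor $i$. ◀

We say that a set $U$ *fills a fraction $\beta$* of an interval $I$ if $|U\cap I|\ge\beta|I|$.

▶ **Proposition 4.** *Let $Y$ be the union of finitely many bounded intervals.*

*(a) If $U$ fills a fraction $\beta>0$ of each of them, then $|Y|\le2|U|/\beta$.*

*(b) If $U$ fills a fraction $1-\varepsilon$ of each of them, then $|Y|\le|U|/(1-2\varepsilon)$.*

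**Proof.** Pass to a minimal subfamily with union $Y$. It covers no point three times. For (a), $\beta|Y|\le\sum_I|U\cap I|\le2|U|$. For (b), $|Y\setminus U|\le\varepsilon\sum_I|I|\le2\varepsilon|Y|$. ◀

The following lemma plays the role of weak duality. We will apply it once for each layer of the algorithm.

▶ **Lemma 5 (Charging).** *Fix a processor $i$ and a step function $L\ge0$ of bounded support. Let $J'$ be a set of jobs finished by $S^*$, each with a list of at most $N$ numbers $q_{jk}\ge0$. For $v>0$ let*
$$h_v(t):=\max_{j\in J'\colon t\in I_j^*}\ \big|\{k\mid q_{jk}>v\}\big|,$$
*where an empty maximum is zero. Suppose that $\int h_v\le K\,|\{L>v\}|$ for all $v>0$. Then, for every $c\ge1$,*
$$\sum_{j\in J'}y_{ij}w_{ij}\sum_kp_i(q_{jk})\le Nc^{\alpha-1}E_i^*+\frac Kc\int P_i(L(t))\,\mathrm dt.$$

**Proof.** Suppose $S^*$ runs $j\in J'$ on processor $i$ at time $t$. Then $t\in I_j^*$, and hence
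$$\sum_kp_i(q_{jk})\le N\,p_i(cs_i^*(t))+\int_{cs_i^*(t)}^\infty h_v(t)\,\mathrm dp_i(v).$$
Multiply by $s_i^*(t)$ and integrate over all such times. The left side becomes the sum to be bounded. The first term on the right contributes at most $Nc^{\alpha-1}E_i^*$. In the second term we have $s_i^*(t)\le v/c$, so it contributes at most
$$\frac Kc\int_0^\infty v\,|\{L>v\}|\,\mathrm dp_i(v)=\frac Kc\int\!\!\int_0^{L(t)}v\,\mathrm dp_i(v)\,\mathrm dt\le\frac Kc\int L(t)\,p_i(L(t))\,\mathrm dt.\qquad◀$$

## 3 An Online Bidding Algorithm

We call our algorithm BID. It uses the parameters
$$\Gamma:=\Big(\frac{18\alpha}{\varepsilon^3}\Big)^{\alpha},\quad N:=\Big\lceil\frac{\ln\Gamma}{\varepsilon^4}\Big\rceil,\quad\delta:=\frac{1+\varepsilon}{(1-2\varepsilon)N},\quad\theta:=\frac{(1-2\varepsilon)\,2\ln2}{N},\quad A:=\frac\delta\theta. \tag{2}$$
A job bids in up to $N$ blocks of time and aims to complete a fraction $\delta$ per block. Its bid starts a factor $\Gamma$ below its limit. We will use the following bounds, which are immediate from (2):
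$$1\le\delta N\le2,\qquad\delta\le\varepsilon^3,\qquad 1/N\le\theta\le\varepsilon/2,\qquad A\le3/2.$$

**The Reservations.**

For each processor, BID maintains a *reserved load* $\Lambda_i(t)$, initially zero. Suppose job $j$ arrives, and consider a price $\pi>0$ with finite horizon $H=H_j(\pi)$. An *offer* at price $\pi$ consists of a processor $i$ and a finite union of intervals
$$X\subseteq[r_j+(1-\varepsilon)H,\ r_j+H)\qquad\text{with }|X|=\varepsilon H/2.$$
The offer runs all of $j$ during $X$ with load $u:=2w_{ij}/(\varepsilon H)$. Its *charge* is
$$\int_X\big(P_i(\Lambda_i(t)+u)-P_i(\Lambda_i(t))\big)\,\mathrm dt.$$
A price $\pi$ is *sufficient* if $H_j(\pi)=\infty$ or some offer at price $\pi$ has charge at most $(\varepsilon/2)^\alpha\pi$.

The *limit* $\pi_j$ of job $j$ is the least sufficient price of the form $2^k$, $k\in\mathbb Z$. If $H_j(\pi_j)$ is finite, BID books a corresponding offer and adds its load to $\Lambda_i$. A reservation stays in $\Lambda_i$ whether or not it is later used.

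The limit is well defined. For small $\pi$ the horizon is bounded, so each charge is at least $w_{ij}p_i(u)$, which is bounded away from zero. For large $\pi$ the horizon is bounded away from zero, so the charges stay bounded by Proposition 1(a).

**The Market.**

At any time, some jobs take part in the market, each with a *bid* $b_j$ and a cap $\kappa_j$. Let $\sigma_{ij}:=w_{ij}\,p_i(\kappa_jw_{ij})$. BID chooses rates $x_{ij}\ge0$ with $\sum_ix_{ij}\le\kappa_j$ that minimize the convex function
$$\sum_i\int_0^{L_i}p_i(s)\,\mathrm ds+\sum_{i,j}(\sigma_{ij}-b_j)\,x_{ij},\qquad\text{where }L_i:=\sum_jw_{ij}x_{ij}.$$
We call $L_i$ the *market load*. The derivative with respect to $x_{ij}$ is $w_{ij}p_i(L_i)+\sigma_{ij}-b_j$. Optimality therefore gives
$$x_{ij}>0\ \Longrightarrow\ w_{ij}\,p_i(L_i)+\sigma_{ij}\le b_j, \tag{3}$$
$$\textstyle\sum_{i}x_{ij}<\kappa_j\ \Longrightarrow\ w_{ij}\,p_i(L_i)+\sigma_{ij}\ge b_j\ \text{ for all }i. \tag{4}$$
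So a job never pays more than its bid, and it runs at its cap whenever some processor is cheaper than its bid.

**The Bids.**

Listing 1 shows how a job sets its bid and its cap. Each execution of line 7 is a *block*. Since the cap times the block length equals $\delta/\varepsilon^2$, we always have $0\le z\le\varepsilon^{-2}$. In particular, bids stay positive. A job that happens to be complete early continues with dummy work, which the real schedule may omit.

```
 1  {executed for each job j, starting at time r_j}
 2  compute the limit π_j and book the reservation, if there is one
 3  b := π_j/Γ;   bmax := b;   a := 0
 4  repeat N times:
 5      if H_j(bmax) = ∞: abandon j and stop
 6      ℓ := max(a, H_j(bmax) − a)
 7      join the market for θℓ time units, with bid b and cap A/(ε²ℓ)
 8      z := (fraction of j received in line 7)/δ
 9      b := b·(1 + ε³(1 − z));   a := a + θℓ
10      if b > π_j: fall back on the reservation and stop
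                    (abandon j if it has no reservation)
11      bmax := max(bmax, b)
```

**Listing 1** The bidding rule of algorithm BID. The variable $a$ is the age of the job.

**Concerning Atomic Intervals.**

The actual schedule applies Proposition 2 to the market rates together with the rates of the reservations in use. These rates change only at the $O(N)$ block boundaries of each job and at the boundaries of reservations. We also cut atomic intervals at integer times, so that no job arrives inside one. This is our only use of integral release times. It is unnecessary if processors may be time-shared.

**Relation to PD and AVR.**

Like PD, the reservation layer places a job greedily on arrival and never revises this choice. The market is closer to AVR. For a fixed deadline $d_j$, a job aims at the rate $A/\max(t-r_j,d_j-t)$, regardless of the other jobs. Unlike in AVR, it may fall behind while prices are high and catch up when they are low. The shape of this target rate produces the base two of the logarithm.

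## 4 Analysis

Our main result is the following.

▶ **Theorem 6.** *With $\varepsilon=\min\{1/10,(3/\log\alpha)^{1/3}\}$, algorithm* BID *has competitive ratio at most*
$$\big(\log\alpha+O(\log^{2/3}\alpha)\big)^\alpha.$$
*Conversely, for large $\alpha$, every online algorithm, even a randomized one, has competitive ratio at least*
$$\big(\log\alpha-O(\log\log\alpha)\big)^\alpha.$$
*The lower bound holds already for hard deadlines, $P_i(s)=s^\alpha$, and $w_{ij}\in\{w_j,\infty\}$.*

For the $k$-th block $B_{jk}$ of job $j$, we write $b_{jk}$, $\ell_{jk}$ and $z_{jk}$ for the values of $b$, $\ell$ and $z$ belonging to it. We write $\bar b_{jk}:=\max_{k'\le k}b_{jk'}$. The analysis revolves around the quantities
$$Z_j:=\frac{\pi_j}{\Gamma}+\delta\sum_kb_{jk},\qquad Z:=\sum_jZ_j,$$
where the sum is over the blocks that are executed.

Section 4.1 bounds the cost of BID in terms of $Z$. Section 4.2 bounds the limits, and Section 4.3 uses this to bound $Z$. Section 4.4 constructs the hard instances, and Section 4.5 completes the proof.

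### 4.1 Structure of the Computed Schedule

We first check that jobs are done in time.

▶ **Lemma 7.** *Consider a job $j$ that executes at least one block. Let $\bar b$ be the largest bid of its blocks and $H:=H_j(\bar b)$.*

*(a) All blocks of $j$ end by time $r_j+(1-\varepsilon)H$. In particular, they end before its reservation begins.*

*(b) If $j$ stops in neither line 5 nor line 10, then it is finished in the market.*

**Proof.** (a) The horizon $H$ is finite by line 5. Put $\ell(a):=\max(a,H-a)$ and $\Phi(a):=\int_0^a\mathrm du/\ell(u)$. A block starting at age $a$ has length at most $\theta\ell(a)$. The function $\ell$ is 1-Lipschitz, so it is at least $(1-\theta)\ell(a)$ on this block. Each block therefore increases $\Phi$ by at most $\theta/(1-\theta)$. At the end of the last block,
$$\Phi\le\frac{N\theta}{1-\theta}\le(1-\varepsilon)\,2\ln2\le2\ln2+\ln(1-\varepsilon)=\Phi((1-\varepsilon)H).$$
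The second claim follows from $\bar b\le\pi_j$.

(b) We use $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, and $(1-z)^2\le1+z/\varepsilon^2$ for $0\le z\le\varepsilon^{-2}$. Together they show that line 9 increases $\ln b$ by at least
$$\varepsilon^3\big(1-\varepsilon^3-(1+\varepsilon)z\big).$$
Over all $N$ blocks, $\ln b$ increases by at most $\ln\Gamma\le\varepsilon^4N$. Hence $(1+\varepsilon)\sum_kz_{jk}\ge(1-2\varepsilon)N$, which is $\delta\sum_kz_{jk}\ge1$. ◀

▶ **Lemma 8.** *The following bounds hold.*

*(a) $\delta\sum_kb_{jk}z_{jk}\le Z_j$ for each job $j$.*

*(b) $\sum_i\int P_i(L_i)+\int\sum_{i,j}x_{ij}\sigma_{ij}\le Z$.*

*(c) $\mathrm{cost}(\mathrm{BID})\le5N(1+\varepsilon)^\alpha Z$.*

**Proof.** (a) By line 9, the sum $\varepsilon^3\sum_kb_{jk}(z_{jk}-1)$ telescopes to the initial bid minus the final bid. This is at most $\pi_j/\Gamma$. Now use $\delta\le\varepsilon^3$.

(b) Multiply (3) by $x_{ij}$ and sum. At each time we get $\sum_iP_i(L_i)+\sum_{i,j}x_{ij}\sigma_{ij}\le\sum_jb_j\sum_ix_{ij}$. Integrate and apply (a).

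(c) Line 9 at most doubles a bid. So every value that $b$ takes for job $j$ is at most $2Z_j/\delta$. If $j$ stops in line 10, then also $\pi_j\le2Z_j/\delta$.

The cost $f_j(C_j)$ is at most $2Z_j/\delta$ in all cases. If $j$ is finished in the market, it is at most the largest bid, by Lemma 7. The same holds if $j$ is abandoned in line 5. If $j$ stops in line 10, it is at most $\pi_j$.

Let $\Lambda_i'$ be the load of the reservations that are used. Since $P_i$ is convex, deleting the other reservations does not increase any charge. Thus
$$\sum_i\int P_i(\Lambda_i')\le(\varepsilon/2)^\alpha\cdot2Z/\delta.$$
By Lemma 7(a), no job is in the market while it uses its reservation. So Proposition 2 applies with $S_i=L_i+\Lambda_i'$. With Proposition 1(b) and part (b), the energy is at most $(1+\varepsilon)^\alpha Z+2Z/\delta$. Adding the job costs and using $1/\delta\le N$ gives the claim. ◀

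### 4.2 A Coarse Bound on the Limits

The limits may exceed the optimal cost by far. The next lemma shows that the initial bids, which are smaller by the factor $\Gamma$, do not.

▶ **Lemma 9.** $\Pi:=\sum_j\pi_j\le\Gamma\cdot\mathrm{OPT}$.

**Proof.** Let $\Lambda_i$ denote the final reserved load. The charges telescope, so
$$\sum_i\int P_i(\Lambda_i)\le(\varepsilon/2)^\alpha\,\Pi. \tag{5}$$
Let $J'$ be the set of jobs with $\pi_j/2\ge f_j^*$. The limits of the other jobs sum to at most $2F^*$.

Consider $j\in J'$. The price $\pi_j/2$ was not sufficient, so $H:=H_j(\pi_j/2)$ is finite. By the definition of $J'$, the schedule $S^*$ finishes $j$ and $H\ge H_j^*$. Let $q_{ij}$ be a median of $\Lambda_i$ on $[r_j+(1-\varepsilon)H,r_j+H)$. Consider an offer on processor $i$ that uses a half of this interval on which $\Lambda_i\le q_{ij}$. Its load satisfies
$$u=\frac{2w_{ij}}{\varepsilon H}\le\frac{2}{\varepsilon^2}\cdot\frac{\varepsilon w_{ij}}{H_j^*}.$$
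When $j$ arrived, the reserved load was at most its final value, and the charge of this offer was too high. So Proposition 1(a) gives
$$\Big(\frac\varepsilon2\Big)^{\alpha}\frac{\pi_j}2\le e\alpha\,w_{ij}\,p_i(q_{ij})+\alpha^\alpha\Big(\frac2{\varepsilon^2}\Big)^{\alpha-1}w_{ij}\,p_i\Big(\frac{\varepsilon w_{ij}}{H_j^*}\Big).$$
Multiply by $y_{ij}$ and sum over $i\in G_j$ and $j\in J'$. By Proposition 3,
$$\frac14\Big(\frac\varepsilon2\Big)^{\alpha}\sum_{j\in J'}\pi_j\le e\alpha\sum_i\sum_{j\in J'}y_{ij}w_{ij}\,p_i(q_{ij})+\alpha^\alpha\Big(\frac2{\varepsilon^2}\Big)^{\alpha-1}E^*. \tag{6}$$

If $q_{ij}>v$, then $\{\Lambda_i>v\}$ fills a fraction $\varepsilon/2$ of the interval $[r_j,r_j+H)$, which contains $I_j^*$. By Proposition 4(a), Lemma 5 applies with $L=\Lambda_i$, lists of length one, and $K=4/\varepsilon$. We choose $c=9\alpha/\varepsilon^2$, so that $e\alpha K/c\le1/8$. With (5), the right side of (6) is at most
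$$\frac18\Big(\frac\varepsilon2\Big)^\alpha\Pi+4\alpha^\alpha\Big(\frac9{\varepsilon^2}\Big)^{\alpha-1}E^*.$$
Hence $\Pi\le2F^*+\Pi/2+\frac{16}{9}\varepsilon^2\,\Gamma E^*$, and the claim follows. ◀

### 4.3 Balancing Three Types of Blocks

To bound $Z$, we sort the blocks into three categories.

**Cheap Blocks** have $z_{jk}\ge1/\varepsilon$. The job received far more than its target. Such blocks carry only a small part of $Z$.

**Early Blocks** are not cheap and have $\bar b_{jk}<f_j^*$. The bids are still below what $S^*$ pays for the job, and we charge them to this payment.

**Tight Blocks** are all others. Here every processor was expensive for the job during most of the block. We charge these blocks to the energy of $S^*$.

▶ **Lemma 10 (Cheap and Early Blocks).** *The sum of $\delta b_{jk}$ over all cheap and all early blocks is at most $\varepsilon Z+2F^*$.*

**Proof.** For a cheap block, $b_{jk}\le\varepsilon b_{jk}z_{jk}$, and Lemma 8(a) applies. The early blocks of $j$ contribute at most $\delta Nf_j^*\le2f_j^*$. ◀

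Now consider a tight block $B_{jk}$ that starts at age $a$. The horizon $H_j(\bar b_{jk})$ is finite and $\bar b_{jk}\ge f_j^*$. So $S^*$ finishes $j$, and $H_j(\bar b_{jk})\ge H_j^*$. This gives $\ell_{jk}\ge\max(a,H_j^*-a)$, and therefore
$$\ell_{jk}\ge H_j^*/2\qquad\text{and}\qquad\operatorname{dist}(t,B_{jk})\le\ell_{jk}\ \text{ for all }t\in I_j^*. \tag{7}$$

Since $z_{jk}<1/\varepsilon$, the job runs at its cap for less than a fraction $\varepsilon$ of the block. Let $q_{ijk}$ be the minimum of $L_i$ over the rest of the block. By (7), the cap is at most $3/(\varepsilon^2H_j^*)$. So (4) yields, for every processor $i$,
$$b_{jk}\le w_{ij}\,p_i(q_{ijk})+\Big(\frac3{\varepsilon^3}\Big)^{\alpha-1}w_{ij}\,p_i\Big(\frac{\varepsilon w_{ij}}{H_j^*}\Big). \tag{8}$$

The next lemma is the source of the logarithm. Define
$$K:=\frac{6+2A\ln N}{1-2\varepsilon}.$$

▶ **Lemma 11.** *Fix a processor $i$. Give each job finished by $S^*$ the list of the values $q_{ijk}$ of its tight blocks, and define $h_v$ as in Lemma 5. Then $\delta\int h_v\le K\,|\{L_i>v\}|$ for all $v>0$.*

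**Proof.** Call a tight block *high* if $q_{ijk}>v$. The set $\{L_i>v\}$ fills a fraction $1-\varepsilon$ of each high block. Let $Y$ be the union of the high blocks of all jobs. By Proposition 4(b),
$$|Y|\le|\{L_i>v\}|/(1-2\varepsilon).$$

Let $V$ be a connected component of $Y$. Consider a job $j$ and a time $t\in I_j^*$, and put $D:=\operatorname{dist}(t,V)$. Let $n_V$ be the number of high blocks of $j$ inside $V$. By (7), each of these blocks satisfies
$$D\le\ell_{jk}=|B_{jk}|/\theta\le N|V|.$$
If $D>0$, it also satisfies $\delta=A|B_{jk}|/\ell_{jk}\le A|B_{jk}|/D$. The blocks of $j$ are disjoint, and there are at most $N$ of them. Hence $\delta n_V\le g_V(t)$, where
$$g_V(t):=\begin{cases}2&\text{if }D\le|V|,\\ A|V|/D&\text{if }|V|<D\le N|V|,\\ 0&\text{otherwise.}\end{cases}$$
The function $g_V$ does not depend on $j$, so $\delta h_v\le\sum_Vg_V$. Finally, $\int g_V=(6+2A\ln N)|V|$, and the lengths $|V|$ sum to $|Y|$. ◀

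▶ **Lemma 12 (Tight Blocks).** *Let*
$$\rho:=\max\Big\{\frac{K}{(1-\varepsilon)(1-2\varepsilon)},\ \frac3{\varepsilon^3}\Big\}.$$
*The sum of $\delta b_{jk}$ over all tight blocks is at most $(1-2\varepsilon)Z+5\rho^{\alpha-1}E^*$.*

**Proof.** Multiply (8) by $\delta y_{ij}$ and sum over $i\in G_j$ and over all tight blocks. Proposition 3 and $\delta N\le2$ give
$$(1-\varepsilon)\sum_{\text{tight}}\delta b_{jk}\le\delta\sum_i\sum_jy_{ij}w_{ij}\sum_{k\text{ tight}}p_i(q_{ijk})+2\rho^{\alpha-1}E^*.$$
By Lemma 11, we can apply Lemma 5 to each processor with $L=L_i$, the constant $K/\delta$, and $c=\rho$. With Lemma 8(b), the first term on the right is at most $2\rho^{\alpha-1}E^*+(K/\rho)Z$. Now divide by $1-\varepsilon$. ◀

### 4.4 A Family of Hard Instances

Fix integers $g\ge2$ and $T\ge8$. The processors are the $g^T$ vectors in $\{1,\dots,g\}^T$, all with power function $s^\alpha$. For $b\in\{1,\dots,T\}$, a *$b$-line* is a set of $g$ processors that agree in every coordinate except the $b$-th.

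Choose a processor $\xi$ uniformly at random. At each time $a\in\{0,\dots,T-1\}$, release the following jobs. For every $b\in\{a+1,\dots,T\}$ and every $b$-line whose first $a$ coordinates agree with $\xi$, release $g-1$ jobs. They have the hard deadline $b$, can run only on this line, and have workload
$$w(a,b):=\frac1{(b-a+1)\ln2}.$$
Note that the jobs released before time $b$ do not depend on $\xi_b$.

▶ **Lemma 13.** *For every $\xi$, there is a feasible schedule with energy at most $g^T\,T$.*

**Proof.** Give one of the $g-1$ jobs of a $b$-line to each processor $x$ of the line with $x_b\ne\xi_b$. Processor $\xi$ receives nothing. Consider a processor $x\neq\xi$, and let $c$ be the first coordinate in which it differs from $\xi$. It receives at most one job for each window $[a,b)$, and only if $a<c\le b$.

We claim that $x$ can finish its jobs at speed one. By the standard criterion for earliest-deadline-first scheduling, it suffices to check each interval $[a,b)$ with $a<c\le b$: the jobs with windows inside it must have total workload at most $b-a$. With $U:=c-a$ and $V:=b-c+1$, this workload is at most
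$$\frac1{\ln2}\sum_{u=1}^U\sum_{v=1}^V\frac1{u+v}.$$
The double sum is at most $(U+V-1)\ln2=(b-a)\ln2$, by induction on $U+V$. For $U=V=1$ this says $1/2\le\ln2$. Otherwise assume by symmetry that $U\ge V$, so $U\ge2$. The terms with $u=U$ sum to at most $\ln((U+V)/U)\le\ln2$, and the induction hypothesis covers the rest.

Thus all processors can run at speed at most one during $[0,T)$. ◀

▶ **Lemma 14.** *Every online algorithm has expected cost at least $T\big((1-1/g)(\log T-3)\big)^\alpha$.*

**Proof.** We may assume that the algorithm meets all deadlines almost surely, as its expected cost is infinite otherwise. Let $W$ be the work done by processor $\xi$ during $[0,T)$.

Fix $a<b$. Condition on the random bits of the algorithm and on all coordinates of $\xi$ except $\xi_b$. This determines the $b$-line through $\xi$ and the schedule before time $b$. The jobs of this line with window $[a,b)$ have total workload $(g-1)w(a,b)$, and all of it is done on the line before time $b$. Since $\xi$ is uniformly distributed on the line, it does at least $(1-1/g)\,w(a,b)$ of this work in expectation.

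Summing over all windows gives $\mathbb E[W]\ge(1-1/g)\sum_{a<b}w(a,b)$, where
$$\sum_{a<b}w(a,b)=\frac1{\ln2}\sum_{l=1}^T\frac{T-l+1}{l+1}\ge\frac{(T+2)\ln\frac{T+2}2-T}{\ln2}\ge T(\log T-3).$$
By convexity, the expected energy of processor $\xi$ alone is at least $T(\mathbb E[W]/T)^\alpha$. ◀

### 4.5 Deriving the Optimal Competitive Ratio

We can now combine the pieces.

**Proof of Theorem 6.** By Lemma 9, the terms $\pi_j/\Gamma$ in $Z$ sum to at most $\mathrm{OPT}$. Lemmas 10 and 12 bound the remaining terms, so
$$Z\le\mathrm{OPT}+\varepsilon Z+2F^*+(1-2\varepsilon)Z+5\rho^{\alpha-1}E^*.$$
Hence $\varepsilon Z\le6\rho^{\alpha-1}\,\mathrm{OPT}$. Since $\rho\ge6/\varepsilon$, we get $Z\le\rho^\alpha\,\mathrm{OPT}$. Lemma 8(c) then yields
$$\mathrm{cost}(\mathrm{BID})\le5N\big((1+\varepsilon)\rho\big)^\alpha\,\mathrm{OPT}.$$

It remains to insert the parameters. For our choice of $\varepsilon$, we have
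$$\varepsilon=O(\log^{-1/3}\alpha),\qquad 3/\varepsilon^3\le\log\alpha+O(1),\qquad N=O(\alpha\log^{7/3}\alpha).$$
By (2),
$$2A\ln N=\frac{1+\varepsilon}{(1-2\varepsilon)^2}\,\log N=\log\alpha+O(\log^{2/3}\alpha).$$
So $(1+\varepsilon)\rho\le\log\alpha+O(\log^{2/3}\alpha)$. The factor $(5N)^{1/\alpha}=1+O(\log\alpha/\alpha)$ does not affect this estimate. As $S^*$ was arbitrary, the upper bound follows.

For the lower bound, consider any online algorithm. By Lemmas 13 and 14, there is a choice of $\xi$ on which its ratio is at least
$$\Big((1-1/g)\,(\log T-3)\,g^{-T/\alpha}\Big)^\alpha.$$
Take $g=\lceil\log\alpha\rceil$ and $T=\lfloor\alpha/g^2\rfloor$, which is at least 8 for large $\alpha$. Then $g^{-T/\alpha}\ge1-1/g$ and $\log T\ge\log\alpha-2\log g-1$. The base is therefore at least
$$(1-2/g)(\log\alpha-2\log g-4)=\log\alpha-O(\log\log\alpha).\qquad◀$$

## 5 Conclusion

On unrelated processors with migration, the optimal competitive ratio is $((1+o(1))\log_2\alpha)^\alpha$. Up to the $o(1)$ term, it is the same for hard deadlines, for valuable jobs and for arbitrary job costs, and randomization does not lower it. The greedy primal-dual approach behind the ratio $\alpha^\alpha$ remains useful: it supplies the coarse prices that keep the bidding short.

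Several questions are left open. Our lower bound needs jobs with different sets of eligible processors, so it says nothing about identical processors. The constants of BID would have to be reduced considerably before it is useful for small $\alpha$. We also do not know the optimal ratio when a job needs several resources at once, as in energy-efficient routing. Our analysis breaks down there, because a job can be expensive throughout a block even though none of its resources is.

## References

[1] S. Albers, A. Antoniadis, and G. Greiner. On multi-processor speed scaling with migration. *Journal of Computer and System Sciences* 81, 2015.

[2] S. Albers, E. Bampis, D. Letsios, G. Lucarelli, and R. Stotz. Scheduling on power-heterogeneous processors. *Information and Computation* 257, 2017.

[3] S. Arora, E. Hazan, and S. Kale. The multiplicative weights update method: a meta-algorithm and applications. *Theory of Computing* 8, 2012.

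[4] B. Awerbuch, Y. Azar, E. F. Grove, M.-Y. Kao, P. Krishnan, and J. S. Vitter. Load balancing in the $L_p$ norm. *FOCS*, 1995.

[5] Y. Azar, J. Naor, and R. Rom. The competitiveness of on-line assignments. *Journal of Algorithms* 18, 1995.

[6] N. Bansal, H.-L. Chan, D. Katz, and K. Pruhs. Improved bounds for speed scaling in devices obeying the cube-root rule. *Theory of Computing* 8, 2012.

[7] N. Bansal, T. Kimbrel, and K. Pruhs. Speed scaling to manage energy and temperature. *Journal of the ACM* 54, 2007.

[8] N. Bansal and K. Pruhs. The geometry of scheduling. *SIAM Journal on Computing* 43, 2014.

[9] H.-L. Chan, T.-W. Lam, and R. Li. Tradeoff between energy and throughput for online deadline scheduling. *WAOA*, 2010.

[10] N. R. Devanur and Z. Huang. Primal dual gives almost optimal energy efficient online algorithms. *SODA*, 2014.

[11] T. Gonzalez and S. Sahni. Open shop scheduling to minimize finish time. *Journal of the ACM* 23, 1976.

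[12] G. Greiner, T. Nonner, and A. Souza. The bell is ringing in speed-scaled multiprocessor scheduling. *SPAA*, 2009.

[13] A. Gupta, R. Krishnaswamy, and K. Pruhs. Online primal-dual for non-linear optimization with applications to speed scaling. *WAOA*, 2012.

[14] P. Kling and P. Pietrzyk. Profitable scheduling on multiple speed-scalable processors. arXiv:1209.3868, 2012.

[15] Nguyen Kim Thang. Lagrangian duality based algorithms in online scheduling. arXiv:1408.0965, 2014.

[16] Nguyen Kim Thang. Online primal-dual algorithms with configuration linear programs. *ISAAC*, 2020.

[17] K. Pruhs and C. Stein. How to schedule when you have to buy your energy. *APPROX*, 2010.

[18] L. Tassiulas and A. Ephremides. Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. *IEEE Transactions on Automatic Control* 37, 1992.

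[19] F. Yao, A. Demers, and S. Shenker. A scheduling model for reduced CPU energy. *FOCS*, 1995.
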